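\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\title{Optimal Explicit Incremental Planar Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic data structure that explicitly maintains the graph of a planar Voronoi diagram, or the dual graph of a three-dimensional convex hull, in $O(\sqrt N)$ amortized time per insertion. The best previous bound was $\tilde O(N^{3/4})$, due to Arseneva et al. The new bound is optimal: we construct a sequence of $N$ sites on which every explicit representation undergoes $\Omega(N^{3/2})$ edge changes. The same structure is output-sensitive. An insertion that causes $K$ combinatorial changes takes $O(K\log^7 N)$ amortized time, a bound previously known only for sites in convex position.
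\end{abstract}

\section{Introduction}

The Voronoi diagram of $N$ sites in the plane can be built from scratch in $O(N\log N)$ time~\cite{SH}. When the sites arrive one at a time, every new cell may have $\Theta(N)$ vertices, so no method that writes down the coordinates of the vertices can have sublinear update time. The underlying graph is far more stable than its drawing. This paper determines the amortized cost of keeping that graph up to date.

\paragraph{Incremental Voronoi Diagrams.}
The graph is to be stored \emph{explicitly}, as adjacency lists that are modified by links and cuts and can be traversed after every insertion. Dynamic nearest neighbor structures~\cite{Chan10,KMRSS,Chan20} have polylogarithmic update time, but they do not store this graph.

Aronov et al.~\cite{Aronov} showed that $O(\log N)$ amortized links and cuts suffice for sites in convex position inserted in clockwise order, and Pettie~\cite{Pettie} gave a matching lower bound. Allen et al.~\cite{ABIL} proved that $O(\sqrt N)$ amortized links and cuts suffice for arbitrary sites, with a matching combinatorial lower bound. For sites in convex position they also showed how to find the $K$ necessary changes in $O(K\log^7N)$ time. For arbitrary sites, Arseneva et al.~\cite{AIKLZ} obtained $\tilde O(N^{3/4})$ amortized time, where $\tilde O$ hides polylogarithmic factors. To our knowledge this is the best bound to date. They left two questions open: to close the gap to $\sqrt N$, and to make the update time output-sensitive.

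\paragraph{Our Result.}
We answer both questions with a single deterministic structure. If the $t$-th insertion causes $K_t$ combinatorial changes, then the first $N$ insertions take total time
\[
O\Big(\min\Big\{N^{3/2},\ \log^7N\cdot\sum_{t\le N}K_t\Big\}\Big)
\]
(Theorem~\ref{thm:main}). There is no logarithmic factor in the first bound. The three sites that define a given vertex can be retrieved in $O(\log N)$ time. The result also holds for convex hulls in $\R^3$, where an insertion may remove earlier points from the hull.

The lower bound of~\cite{ABIL} concerns \emph{flarbs}, an abstraction of insertions to planar graphs. We prove an $\Omega(N^{3/2})$ bound for actual point sites, which holds however a structure reuses its vertex records (Theorem~\ref{thm:lower}). The amortized complexity of the problem is therefore $\Theta(\sqrt N)$.

\subsection{Brief description of our approach}

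We view the diagram as a convex polytope and an insertion as a cut by a plane. Every vertex is assigned to the newest of its three facets, and the vertices assigned to a facet are grouped into convex paths called \emph{arcs}. An insertion finds the pieces of arcs that the plane cuts off and reassembles them into the boundary of the new facet.

\paragraph{Finding the pieces.}
An arc may be long, but we represent it only by the three corners of an enclosing triangle, which we store in a dynamic extreme-point structure. If the plane cuts off the tip of the triangle and neither end of the arc, we break the arc into shorter ones. The main geometric fact is that this happens rarely. The proof applies Euler's formula to a polytope formed by the facets and the offending planes.

\paragraph{Assembling the pieces.}
From the highest vertex of each piece we follow an edge that leads away from the cutting plane. These edges join the pieces into a spanning tree of the removed part. They are found by a local computation and tell us how to splice the pieces together.

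\paragraph{Avoiding logarithmic factors.}
Only the newest $\sqrt N$ facets can lose vertices often enough to matter, and we can afford to test their active arcs one by one. Arcs of older facets are kept in extreme-point structures whose size grows with the age of the facet. The resulting costs form a convergent series.

\paragraph{Note on previous work.}
Locating changes with Chan's structure is an idea of~\cite{ABIL}, also used in~\cite{AIKLZ}; we apply it to different points. Refining an outer approximation of a convex polygon goes back to Dobkin and Kirkpatrick~\cite{DK}, and spanning trees of ascending edges are familiar from reverse search~\cite{AF}. Our list operations adapt the finger techniques of~\cite{HM,HMRT}. Lemma~\ref{lem:hits} is in the spirit of the edge orientation argument of Brodal and Fagerberg~\cite{BF}.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains definitions and tools, and Section~\ref{sec:ds} describes the data structure. Section~\ref{sec:insert} outlines an insertion, whose two main steps are given in Sections~\ref{sec:find} and~\ref{sec:implement}. Section~\ref{sec:pokes} bounds the number of broken arcs, Section~\ref{sec:time} proves the main theorem, and Section~\ref{sec:lower} proves the lower bound.

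\section{Preliminaries and definitions}\label{sec:prelim}

We work on the real RAM, and logarithms are binary. Both of our problems are instances of the following one. Halfspaces $h_t=\{\varphi_t\le0\}$ of $\R^3$ arrive at times $t=1,2,\dots$, and $P_t=h_1\cap\dots\cap h_t$. We assume that $P_4$ is a tetrahedron, that every $P_t$ is nonempty, and that for $t\ge5$ the plane of $h_t$ contains no vertex of $P_{t-1}$. Then $P_t$ is a simple polytope with at most $2t-4$ vertices. Its graph $G_t$ is cubic, planar and 3-connected, and the task is to maintain $G_t$.

For points in $\R^3$ with no four coplanar, take the polar halfspaces with respect to an interior point of the first tetrahedron. Then $G_t$ is the dual graph of the convex hull. For sites in the plane in \emph{general position} (no three collinear, no four cocircular), consider the cone in $\R^4$ given by
\[
\xi_0\ge0,\qquad \xi_3-2a\xi_1-2b\xi_2+(a^2+b^2)\xi_0\ge0\quad\text{for every site }(a,b).
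\]
Its section at $\xi_0=1$ is the usual lifting of the Voronoi diagram. We take instead the section on which the first four linear forms sum to $1$. This is a polytope as above. Its graph is the graph of the Voronoi diagram with the unbounded edges joined by a cycle at infinity, as in~\cite{ABIL}.

The facet on the plane of $h_x$ is called \emph{facet $x$}. Its \emph{size} is its number of vertices. Orientations are as seen from outside the polytope.

\begin{definition}
The \emph{owner} of a vertex is the largest of its three facets. At time $t$, facet $x$ and the vertices it owns have \emph{age} $t-x$. For $x\ge 5$ we write $\pi_x$ for facet $x$ of $P_x$.
\end{definition}

All vertices owned by $x\ge5$ are created at time $x$, as the vertices of $\pi_x$. Afterwards $x$ only loses owned vertices.

\begin{definition}
An \emph{arc} of $x$ is a counterclockwise path $v_1,\dots,v_c$ on the boundary of facet $x$ whose vertices are all owned by $x$ and whose direction turns by less than $\pi$ in total. If $c\ge3$, its \emph{apex} is the intersection of the lines $v_1v_2$ and $v_{c-1}v_c$. Its \emph{guards} are $v_1$, $v_c$ and the apex, if there is one. An affine function $\varphi$, or the halfspace $\{\varphi\le0\}$, \emph{pokes} the arc if $\varphi$ is positive at the apex and nonpositive at $v_1$ and $v_c$.
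\end{definition}

An arc lies in the convex hull of its guards. The four vertices of $P_4$ will be arcs by themselves, and every other arc of a facet $x$ is a path in $\pi_x$. Arcs are \emph{disjoint} if they share no vertex.

\begin{lemma}\label{lem:poke}
If $\varphi$ pokes an arc $\alpha$ of $x$, then $\varphi\le0$ at all vertices of $\pi_x$ outside $\alpha$, and $\varphi$ pokes no arc of $x$ that is disjoint from $\alpha$.
\end{lemma}

\begin{proof}
The first edge of $\alpha$ points from $v_1$ towards the apex, so $\varphi$ strictly increases along it. Likewise $\varphi$ strictly decreases along the last edge. Around a convex polygon, an affine function switches from increasing to decreasing only once. This switch happens inside $\alpha$, hence not inside a disjoint arc. On the rest of the boundary of $\pi_x$ we have $\varphi\le\max\{\varphi(v_1),\varphi(v_c)\}\le0$.
\end{proof}

\subsection{Combinatorial changes}

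At time $t$ the set $C$ of vertices of $P_{t-1}$ with $\varphi_t>0$ is \emph{destroyed}. By convexity, $C$ and its complement induce connected subgraphs of $G_{t-1}$, and $C$ meets the boundary of each facet in a cyclic interval. A facet that loses $c\ge1$ vertices either vanishes or gains two new ones, so it keeps its size only if $c=2$.

\begin{definition}
A facet \emph{changes} at time $t$ if it vanishes or its size changes. We let $K_t$ be one plus the number of facets of $P_{t-1}$ that change at time $t$, and put $\K=\sum_{t=5}^N K_t$.
\end{definition}

Up to a constant factor and an additive constant, $K_t$ is the link-and-cut cost of the insertion in the sense of~\cite[Section~2]{ABIL}. Note that $\K\ge N-4$.

A facet is \emph{hit} at time $t$ if a vertex that it owns is destroyed at time $t$. Let $R$ be the number of hits, that is, of such pairs (facet, time), up to time $N$. A facet can be hit without changing, but this is rare on average. Below, a \emph{dyadic interval} is a set of times $\{k2^i+1,\dots,(k+1)2^i\}$.

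\begin{lemma}\label{lem:hits}
$R=O(\K\log N)$.
\end{lemma}

\begin{proof}
There are at most $\K$ hits at which the facet changes, and at most four hits on facets $x\le4$. In any other hit $(x,t)$, facet $x$ loses exactly two adjacent vertices $u,v$, and it owns one of them. The other facet $g$ on the edge $uv$ then satisfies $g<x$. If $g$ does not change either, then none of the other four edges at $u$ and $v$ leads to a destroyed vertex, so $C=\{u,v\}$. This accounts for at most $2N$ hits.

Suppose now that $g$ changes at time $t$. The facets $x$ and $g$ are adjacent in $P_x,\dots,P_{t-1}$ and never afterwards, so the pair $\{x,g\}$ determines the hit. Let $J$ be the smallest dyadic interval that contains $x$ and $t$. Then $x$ is in the first half of $J$ and $t$ is in the second. For a fixed $J$, all these pairs are adjacent at the end of the first half. They are therefore edges of a simple planar graph whose nodes are the facets in $J$ and the facets that change during $J$. There are at most $3(|J|+\sum_{t\in J}K_t)$ of them, counting only times up to $N$. Summing over the $O(\log N)$ scales proves the lemma.
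\end{proof}

\begin{lemma}\label{lem:age}
For every $a>0$, at most $n^2/a$ vertices have the property that they belong to $P_{t-1}$ and have age greater than $a$ at some time $t\le n$. (The vertices of $P_4$ are not counted.)
\end{lemma}

\begin{proof}
Each such vertex belongs to more than $a$ of the polytopes $P_5,\dots,P_n$. These have at most $\sum_{t=5}^n(2t-4)\le n^2$ vertices in total.
\end{proof}

\subsection{Two tools}

\begin{theorem}[Chan~\cite{Chan20}]\label{thm:chan}
Starting from the empty set, a set of at most $b$ points in $\R^3$ can be maintained deterministically in $O(\log^4 2b)$ amortized time per insertion or deletion, so that an extreme point in any given direction can be found in $O(\log^2 2b)$ time.
\end{theorem}

Degenerate point sets are handled by the usual symbolic perturbation.

\begin{lemma}\label{lem:lists}
Lists with $O(N)$ items in total can be stored as follows. A list of length $c$ has an integer \emph{height} in $[0,\log c]$. The cyclic neighbors of an item are found in $O(1)$ time, and the first item of its list in $O(\log N)$ time. The following operations take the stated amortized time.
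\begin{itemize}
\item[(L1)] Insert an item next to a given one, or delete a given item: $O(1)$.
\item[(L2)] Given the first item and a constant-time test that holds for exactly the first $c\ge1$ items, find the $c$-th item: $O(\log^2 2c)$.
\item[(L3)] Given the first and the $c$-th item, split the list after the latter, so that neither part is higher than the original list: $O(\log 2c)$.
\item[(L4)] Break a list with at least two items into at most four sublists of smaller height: $O(\log N)$.
\item[(L5)] Given items $d,d'$ of two lists of lengths $c,c'$ that read cyclically $(A,d)$ and $(d',A')$, \emph{splice} them into one list that reads cyclically $(A,A')$: $O(\log 2\min\{c,c'\})$.
\end{itemize}
Operations (L2) and (L3) are also available from the other end of a list.
\end{lemma}

\begin{proof}
Each list is the leaf sequence of a $(2,4)$-tree with parent pointers, and its height is that of the tree. The leaves are also doubly linked in a cycle. Following~\cite{HM}, give a node with $1,2,3,4,5$ children the potential $3,1,0,2,4$, respectively. When a node gains or loses a child, the usual cascade of splits or fusions takes $O(1)$ amortized time, because every step but the last lowers the potential. Any other modification of $k$ nodes raises the potential by $O(k)$. This gives (L1). For (L4), remove the root.

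For (L2), climb from the first leaf and test the last leaf below each ancestor, until the test fails or the root is reached. This happens at height at most $1+\log c$. Then descend, testing the last leaves below the children. There are $O(\log 2c)$ tests, and reaching each tested leaf costs $O(\log 2c)$.

For (L3), find the lowest common ancestor of the first and the $(c+1)$-st leaf by climbing from both. Its height is at most $1+\log c$. Cut it, and every node below it that has leaves on both sides of the split, into a left and a right part. The left parts form the tree of the prefix. Only the cut nodes can be left with one child. Repair them from the top down by the usual fusion or sharing steps, dropping any root that has one child. These steps never increase a height.

For (L5), climb from $d$ and $d'$ in parallel to find the lower tree, say that of $d'$. Its height is at most $\log\min\{c,c'\}$. By an ordinary split and join, rotate this list so that it starts with $d'$, and let $k$ be its new height. We must insert it after $d$. If the tree of $d$ has height at most $k$, an ordinary split and two joins do this in $O(k+1)$ time. Otherwise apply them to the subtree of the ancestor $u$ of $d$ at height $k$. The result has height between $k$ and $k+2$, so it has at most $16$ nodes of height $k$. Put these in the place of $u$, one at a time. Finally delete $d$ and $d'$.
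\end{proof}

\section{Description of the data structure}\label{sec:ds}

Time is divided into \emph{phases}. Phase $n$, where $n$ is a power of two, consists of the times $n/2<t\le n$. In this phase, the \emph{level} of a facet of age $a$ is the least integer $j\ge0$ with $a\le2^j\sqrt n$. The structure has the following parts.

\begin{itemize}
\item \emph{The graph.} Every edge consists of two opposite \emph{darts}, which point to each other. Every vertex has a record with its three outgoing darts. Two of them run along the boundary of its owner: the \emph{back} dart and the \emph{forward} dart, with respect to the counterclockwise order. The third is the \emph{spoke}. Around the vertex they appear in the counterclockwise order back, spoke, forward. A spoke stores the names of the two facets that contain it. The owner is not stored at the vertex. Every facet has a pointer to a dart on its boundary.

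\item \emph{The arcs.} The vertices are partitioned into arcs. An arc is stored as the list of the spokes of its vertices, using Lemma~\ref{lem:lists}, and its \emph{height} is the height of that list. The record of an arc holds its owner and is cross-linked with the first item.

\item \emph{The sets $D_\infty$ and $D_0,D_1,\dots,D_{\log n}$.} Every arc belongs to exactly one of these sets. The guards of all arcs in $D_\infty$ are stored in one structure from Theorem~\ref{thm:chan}. The set $D_j$ is divided into \emph{buckets} of $4^j$ arcs, the last of which may be incomplete, and each bucket has its own structure for its guards. A hole left by a removed arc is filled with an arc from the last bucket. Thus adding an arc to $D_j$ or removing one takes $O((j+1)^4)$ amortized time.
\end{itemize}

When the owner of a vertex is known, its three planes, and hence its coordinates, are available in constant time. For an arbitrary vertex, the owner is found in $O(\log N)$ time through the first item of its list. Initially each vertex of $P_4$ is an arc in $D_\infty$.

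\section{Insertion of a site}\label{sec:insert}

Figure~\ref{fig:insert} shows how $h_t$ is inserted. The new arcs go to $D_\infty$. An arc enters some $D_j$ only when it has just lost vertices, and it returns to $D_\infty$ if it stays there until the next flush.

\begin{figure}[ht]
\hrule\medskip
\begin{enumerate}
\item Remove from $D_\infty$ and from all $D_j$ every arc that has a guard outside $h_t$, and put it in a queue.
\item While the queue is not empty, take an arc $\alpha$ from it.
\begin{enumerate}
\item If all guards of $\alpha$ are in $h_t$, add $\alpha$ to $D_\infty$.
\item If $h_t$ pokes $\alpha$, break $\alpha$ by (L4) and put the resulting arcs in the queue.
\item Otherwise split off the destroyed prefix and suffix of $\alpha$. If anything remains, add it to $D_j$, where $j$ is the current level of its owner.
\end{enumerate}
\item If any vertex is destroyed, assemble the split-off pieces into the new facet and update the graph. Divide the new facet into at most two arcs and add them to $D_\infty$.
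\item \emph{Flush} $D_j$, that is, move all its arcs to $D_\infty$, after every $W_j=2^j\log^5n$ insertions of the phase and at the end of the phase.
\end{enumerate}
\hrule
\caption{Insertion of the halfspace $h_t$ in phase $n$.}
\label{fig:insert}
\end{figure}

We call each execution of Step 2(b) a \emph{poke}. The pieces split off in Step 2(c) are \emph{segments}. A segment that is not the whole of its arc is a \emph{trim}, and the level of a trim is the current level of its owner. An arc keeps its identity when it is trimmed.

\section{Recognizing the destroyed vertices}\label{sec:find}

For Step 1, we ask each extreme-point structure for a guard that maximizes $\varphi_t$. As long as the value is positive, we remove the corresponding arc and ask again. Holes in the buckets are filled afterwards. Apart from the work charged to the removed arcs, this takes time
\begin{equation}\label{eq:query}
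O\Big(\log^3n+\sum_{j}|D_j|\,\frac{(j+1)^2}{4^j}\Big).
\end{equation}

To avoid ties, we compare vertices by $\varphi_t$ and then lexicographically by their coordinates. This is the order given by a generic affine function close to $\varphi_t$, and the words \emph{higher}, \emph{ascending} and \emph{descending} refer to it. A vertex higher than a vertex of $C$ belongs to $C$. Since an arc turns by less than $\pi$, its edges switch between ascending and descending at most once.

\begin{lemma}\label{lem:segments}
The segments partition $C$. A segment of length $c$ is split off in $O(\log^2 2c)$ amortized time. Each facet has at most two trims at each time.
\end{lemma}

\begin{proof}
An arc whose guards are in $h_t$ has no destroyed vertex. Step 2(b) lowers the height, so the loop ends. In Step 2(c) an endpoint of $\alpha$ is destroyed. Since $C$ meets the facet in a cyclic interval, $C\cap\alpha$ is all of $\alpha$, or a prefix, or a suffix, or the union of a prefix and a suffix. Hence the segments partition $C$.

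Suppose that $v_1\in C$ and that $\alpha$ has an edge; the other end is symmetric. If the first edge ascends, then the test ``$v_i\in C$'' holds on a prefix only, and (L2) finds it. If the first edge descends, use the test ``$v_i\in C$, and $i=1$ or $v_{i-1}v_i$ descends''. It holds exactly on a prefix $v_1,\dots,v_k$. If $v_{k+1}$ exists and is in $C$, then all remaining edges ascend and the whole arc is destroyed. Otherwise $v_1,\dots,v_k$ is the destroyed prefix. We split it off by (L3).

Every trim is joined to the rest of its arc by an edge of the facet that crosses the plane of $h_t$. A facet has at most two such edges.
\end{proof}

\section{Implementing combinatorial changes}\label{sec:implement}

Let there be $r\ge1$ segments, of lengths $c_1,\dots,c_r$, and let $z$ facets vanish. A dart is \emph{crossing} if it leads from $C$ to a vertex outside $C$. The new facet has one vertex on each crossing dart, and that dart becomes its spoke. We compute the cyclic list of the crossing darts without visiting most of them.

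\subsection{Assembling the new facet}

\paragraph{Joining the segments.}
To the list of each segment we prepend the back dart of its first vertex and append the forward dart of its last vertex. We write in these two darts the names of their facets. The list now contains all darts that start in the segment and are not edges of the segment, in counterclockwise order around it.

Next we find the highest vertex of each segment. It is an endpoint, unless the first edge ascends and the last one descends, in which case (L2) finds it. We know the three planes at this vertex, so in constant time we can choose an ascending dart there. Such a dart exists unless the vertex is the highest one of $P_{t-1}$. The dart leads to a vertex of $C$, and this vertex lies in a segment whose highest vertex is higher. Therefore the segments and the $r-1$ chosen edges form a spanning tree $T$ of the subgraph induced by $C$.

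For each chosen edge we apply (L5) to its two darts. This has the same effect on the cyclic orders as contracting the edge. We obtain the list $\Lambda$ of all darts that start in $C$ and do not belong to $T$, in counterclockwise order around $T$. Since
\[
\log 2\min\{c,c'\}\le1+\log2c+\log2c'-\log2(c+c'),
\]
the costs of the splices telescope to $O(\sum_i\log 2c_i)$.

\paragraph{Removing the other destroyed edges.}
If $T$ is contracted to a point, the other edges within $C$ become loops. The complement of $C$ is connected, so one side of each loop contains no vertex and no crossing dart. On that side the darts of $\Lambda$ belong to loops and are nested like parentheses. Hence, as long as a loop remains, some loop has its two darts consecutive in $\Lambda$. We delete such pairs until there are none. By Euler's formula there are $z$ loops, and the facet on the inner side of each one vanishes.

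No scan of $\Lambda$ is needed. Two darts that were consecutive in the list of a segment can be opposite only if they are its forward and its back dart, because $G_{t-1}$ is simple. So we test only these $r$ pairs and the pairs made consecutive by a splice or a deletion. This takes $O(r+z)$ amortized time. Afterwards $\Lambda$ lists the crossing darts in counterclockwise order around the new facet.

\subsection{Updating the graph}

Call a vertex of $C$ \emph{plain} if it is not an endpoint of its segment and its spoke is crossing. The other vertices of $C$ are \emph{special}. Each special vertex is an endpoint of a segment or the start of a dart removed from the lists. So there are $O(r+z)$ of them, and we have met them all.

The record of a plain vertex is reused, as it stands, for the new vertex on its spoke. The two facets stored in the spoke are still correct, and the third facet is now the new owner. We delete the records of the special vertices and create a new record for each of their crossing darts.

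The vertices of consecutive darts $d,d'$ of $\Lambda$ must be joined by an edge. If $d$ starts at a plain vertex whose successor in the segment is also plain, then $d'$ is the spoke of that successor and the edge is already present. Otherwise $d$ starts at a special vertex or at the predecessor of one. We add these $O(r+z)$ missing edges and redirect to each of them the pointers of its two facets. Any other surviving facet keeps all its darts, so its pointer stays valid. The stored graph is now $G_t$.

Finally, $\Lambda$ is the list of spokes of $\pi_t$. Using (L2) and (L3), we split it after the last vertex whose incoming edge has turned by less than $\pi$ from the first edge of the list. A convex polygon turns by $2\pi$ in total, so each nonempty part is an arc. We have proved the following.

\begin{lemma}\label{lem:assemble}
Step 3 produces $G_t$ and the arcs of the new facet in $O\big(z+\log^4N+\sum_i\log^2 2c_i\big)$ amortized time.
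\end{lemma}

\section{When arcs break}\label{sec:pokes}

Let $B$ be the number of pokes up to time $N$. Trimming never increases the height of an arc, and breaking decreases it. Therefore \emph{arcs that have the same height when they are poked are pairwise disjoint}. There are $O(\log N)$ heights, and we count the pokes of each height separately. By Lemma~\ref{lem:poke}, each facet has at most one poke of a given height at a given time.

The following lemma is the basis of both our bounds on $B$. The arcs in it may be taken at different times.

\begin{lemma}\label{lem:planar}
Let $X,H\subseteq\{1,\dots,N\}$, and let $\mathcal A$ be a family of pairwise disjoint arcs of facets in $X$. Suppose that every arc in $\mathcal A$ is poked by some $h_t$ with $t\in H$, and that the endpoints of all these arcs lie in $h_i$ for every $i\in X\cup H$. Then $|\mathcal A|\le6(|X|+|H|+2)$.
\end{lemma}

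\begin{proof}
Let $X'$ consist of the facets with at least two arcs in $\mathcal A$, and let
\[
Q=P_4\cap\bigcap_{i\in X'\cup H}h_i .
\]
This polytope contains $P_N$, so it is three-dimensional. It has at most $|X'|+|H|+4$ facets, so the sum of their sizes is at most $6(|X'|+|H|+2)$.

Let $x\in X'$. The plane of $h_x$ meets $Q$ in a convex set $Q_x$ that contains the endpoints of the arcs of $x$ in $\mathcal A$. These include four vertices of $\pi_x$, so $Q_x$ is a facet of $Q$. The apex of each of these arcs is outside $Q_x$. Hence some edge of $Q_x$ bounds a halfplane that contains $Q_x$ but not the apex, and this halfplane pokes the arc. By Lemma~\ref{lem:poke}, different arcs give different edges. So $x$ has at most as many arcs in $\mathcal A$ as $Q_x$ has edges. Each facet in $X\setminus X'$ contributes at most one more arc.
\end{proof}

\begin{lemma}\label{lem:pokesK}
$B=O(\K\log^3N)$.
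\end{lemma}

\begin{proof}
Fix a height. At most $R$ pokes occur on a facet at a time when it is hit. For each facet $x$, split the times in $(x,N]$ at which $x$ is not hit into maximal intervals, and split each of these into $O(\log N)$ dyadic intervals. Let $X_J$ be the set of facets for which the dyadic interval $J$ is used. Then $\sum_J|X_J|=O((N+R)\log N)$.

Consider the arcs of facets in $X_J$ that are poked during $J$. These facets lose no owned vertex during $J$, so the vertices of these arcs belong to $P_{\max J}$. This polytope lies in $h_i$ for all $i\in X_J\cup J$. By Lemma~\ref{lem:planar} there are $O(|X_J|+|J|)$ such arcs. The sum over $J$ is $O((N+R)\log N)$. Summing over the heights and applying Lemma~\ref{lem:hits} gives the claim.
\end{proof}

\begin{lemma}\label{lem:pokesN}
$B=O(N^{19/13}\log N)$.
\end{lemma}

\begin{proof}
Fix a height and let $m=\lceil N^{7/13}\rceil$. The poked arcs are disjoint, so by Lemma~\ref{lem:age} at most $N^2/m$ pokes occur on facets of age greater than $m$.

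For the other pokes, form the bipartite graph that joins a facet $x$ to a time $t$ if an arc $\alpha_{x,t}$ of $x$ is poked at time $t$. We claim that no set $X$ of $7$ facets is completely joined to a set $H$ of $55$ times. Otherwise every time in $H$ is later than every facet in $X$. The vertices of $\alpha_{x,t}$ belong to $P_{t-1}$, so they lie in $h_i$ for all $i\in X$. For $t'\in H$, the halfspace $h_{t'}$ pokes $\alpha_{x,t'}$. By Lemma~\ref{lem:poke} it contains the endpoints of $\alpha_{x,t}$ for all $t\in H$. Lemma~\ref{lem:planar} now gives $385=7\cdot55\le6\cdot64=384$, a contradiction.

Divide time into blocks of length $m$. The pokes in one block involve at most $2m$ facets. If $d_t$ is the degree of $t$, the claim gives $\sum_t\binom{d_t}{7}\le54\binom{2m}{7}$, where $t$ ranges over the block. By convexity, as in~\cite{KST}, $\sum_td_t=O(m^{13/7})$. So there are $O(Nm^{6/7}+N^2/m)=O(N^{19/13})$ pokes of each height.
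\end{proof}

\section{Correctness and time complexity}\label{sec:time}

We need one more count.

\begin{lemma}\label{lem:size}
Throughout phase $n$ we have $|D_j|=O(2^j\sqrt n)$.
\end{lemma}

\begin{proof}
Consider the structure between two insertions. An arc in $D_j$ was trimmed at most $W_j$ insertions ago, when its owner $x$ had age at most $2^j\sqrt n$. So $x$ is among the last $a=O(2^j\sqrt n+W_j)=O(2^j\sqrt n)$ indices.

Let $v$ be an endpoint at which the arc was trimmed. The neighbor of $v$ in $\pi_x$ on that side has been destroyed, so the present neighbor $w$ on that side is owned by a facet $y>x$. Thus $w$ is an endpoint of the edge shared by $x$ and $y$. This edge and $w$ determine $x$, then $v$, and then the arc. By planarity the last $a$ facets share at most $3a$ edges with one another, so $|D_j|\le6a$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic data structure that explicitly maintains the graph of the Voronoi diagram of planar sites in general position, or the dual graph of the convex hull of points in $\R^3$ with no four coplanar, under insertions. For every $N$, the first $N$ insertions take total time
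\[
O\big(\min\{N^{3/2},\ \K\log^7N\}\big).
\]
The sites or points that define a given vertex are reported in $O(\log N)$ time.
\end{theorem}

\begin{proof}
Correctness follows from Lemmas~\ref{lem:segments} and~\ref{lem:assemble}.

At most $2N+4B$ arcs are ever created. Let $F$ be the number of times an arc is moved by a flush. An arc enters $D_\infty$ only when it is created or flushed, and it enters $D_j$ only after a trim of level $j$. We charge each removal from a set to the preceding entry. A segment that is not a trim is the last remainder of an arc, so there is at most one per arc. Each facet vanishes at most once. Let $Z$ be the sum, over all insertions, of the second term of~\eqref{eq:query}. The total time is then
\begin{equation}\label{eq:total}
O\Big((N+B+F)\log^4N+Z+\sum_{\tau}\big((j_\tau+1)^4+\log^2 2c_\tau\big)\Big),
\end{equation}
where $\tau$ ranges over the trims, $j_\tau$ is the level of $\tau$ and $c_\tau$ is its length.

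\emph{The output-sensitive bound.} There are at most $2R$ trims, so $F\le2R$ and the last sum is $O(R\log^4N)$. After a trim of level $j$, the arc stays in $D_j$ for at most $W_j$ insertions. It contributes at most $W_j(j+1)^2/4^j=O(\log^5N)$ to $Z$. By Lemmas~\ref{lem:hits} and~\ref{lem:pokesK}, the total~\eqref{eq:total} is $O(\K\log^7N)$.

\emph{The bound $O(N^{3/2})$.} By Lemma~\ref{lem:pokesN}, and since $19/13<3/2$, we have $(N+B)\log^4N=O(N^{3/2})$. We bound the next three quantities within a phase $n$; the sums over the phases are geometric.

\begin{itemize}
\item By Lemma~\ref{lem:size}, each insertion adds $O\big(\sqrt n\sum_j(j+1)^2/2^j\big)=O(\sqrt n)$ to $Z$.

\item The set $D_j$ is flushed at most $n/W_j$ times before the end of the phase, and these flushes move $O(n^{3/2}/\log^5n)$ arcs. The final flush moves at most $2n$ arcs from all the sets together. So the phase adds $O(n^{3/2}/\log^4n)$ to $F$.

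\item There are at most $2\sqrt n$ trims of level $0$ per insertion, by Lemma~\ref{lem:segments}. A trim of level $j\ge1$ destroys a vertex of age greater than $2^{j-1}\sqrt n$, so by Lemma~\ref{lem:age} the phase has at most $2n^{3/2}/2^j$ of them. Hence the phase adds $O(n^{3/2})$ to $\sum_\tau(j_\tau+1)^4$.
\end{itemize}

It remains to bound $\sum_\tau\log^2 2c_\tau$. Fix $\ell\ge1$ and put $a=\sqrt{N/\ell}$. At most $2aN$ trims occur on facets of age at most $a$. By Lemma~\ref{lem:age}, at most $N^2/(a\ell)$ trims of length at least $\ell$ occur on older facets. So there are at most $3N^{3/2}/\sqrt\ell$ trims of length at least $\ell$. Taking $\ell=2^i$ gives
\[
\sum_\tau\log^2 2c_\tau\le3N^{3/2}\sum_{i\ge0}(i+2)^2\,2^{-i/2}=O(N^{3/2}).\qedhere
\]
\end{proof}

\section{A matching lower bound}\label{sec:lower}

A structure is free to let one record represent different Voronoi vertices at different times, as ours does. We therefore prove a bound that depends only on the isomorphism types of the graphs.

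\begin{theorem}\label{thm:lower}
For every $N$ there is a sequence of $N$ sites in general position with the following property. If $G'_t$ is any graph isomorphic to the graph of the Voronoi diagram of the first $t$ sites, then
\[
\sum_{t=4}^N|E(G'_t)\mathbin{\triangle}E(G'_{t-1})|=\Omega(N^{3/2}).
\]
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Let $m=\lfloor\sqrt{N/8}\rfloor$ and $M=4m^2$. For $1\le i,r\le m$ put
\[
a_i=4mi-2m,\qquad b_r=\frac{m^{2(r-m)}}{2M}.
\]
First insert $p_k=(k,0)$ for $0\le k\le M$, and $q_k=(k,-2)$ for the even $k$ in this range. Then perform rounds $r=1,\dots,m$. Round $r$ inserts the \emph{near} sites $u_{r,i}=(a_i,b_r)$ for $1\le i\le m$, followed by the \emph{far} sites
\[
f_{r,w}=(M/2,\ w^2/b_r),\qquad w=m,m-1,\dots,3 .
\]
This uses at most $8m^2$ sites, and the remaining ones are arbitrary. Since $b_{r+1}=m^2b_r$, each far site is lower than all earlier far sites, and all of them are higher than $M$. Everything we use below is stable under a sufficiently small perturbation, which we apply to reach general position.

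\emph{The Delaunay triangulation.} Consider the moment just after $f_{r,w}$ is inserted. For even $k<M$, the triangles $p_kp_{k+1}q_k$, $p_{k+1}p_{k+2}q_{k+2}$ and $p_{k+1}q_kq_{k+2}$ have circumcenters $(k+\frac12,-1)$, $(k+\frac32,-1)$ and $(k+1,-\frac54)$. All sites above the axis have integer abscissae, and so all other sites are strictly outside these three circles. Hence every $p_kp_{k+1}$ is a Delaunay edge. For $0<k<M$, the site $p_k$ has one neighbor below the axis if $k$ is even, and two if $k$ is odd.

The triangle above $p_kp_{k+1}$ has as its third vertex the site $(a,b)$ with $b>0$ that minimizes the height of the circumcenter,
\[
y(a,b)=\frac{(a-k)(a-k-1)+b^2}{2b}.
\]
Let $j$ be the distance from $[k,k+1]$ to the nearest $a_i$, which is unique. For $a=a_i$ the product in the numerator equals $j(j+1)$. So the best near site is $u_{1,i}$ if $j=0$, and $u_{r,i}$ if $j\ge1$. For the far sites the product lies in $[0,M^2]$, so the best far site is the lowest one, $f_{r,w}$. Since $b_r\le1/(2M)$,
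\[
2b_r\,y(u_{r,i})\in j(j+1)+[0,\tfrac14],\qquad 2b_r\,y(f_{r,w})\in w^2+[0,\tfrac14].
\]
Therefore the third vertex is $u_{1,i}$ if $j=0$, it is $u_{r,i}$ if $1\le j<w$, and it is $f_{r,w}$ if $j\ge w$.

For $0<k<M$, it follows that $p_k$ has degree $4$ if $k$ is even and is not of the form $a_i\pm w$, and degree at least $5$ otherwise. The $a_i$ are even. So the number of these sites with degree $4$ is $M/2-1$ for odd $w$, and $M/2-1-2m$ for even $w$.

\emph{One insertion.} Consider the insertion of $f_{r,w}$ with $w<m$. It affects only the outer face and the cells of the Delaunay neighbors of $f_{r,w}$. Besides the sites $p_k$, these neighbors can only be near sites of round $r$ and the previous far site, for the following reasons.
\begin{itemize}
\item The segment from $f_{r,w}$ to any $q_k$ crosses the Delaunay path $p_0\dots p_M$.
\item A near site $u_{r',i}$ with $r'<r$ is enclosed by the Delaunay cycle $p_{a_i-1}\,p_{a_i}\,p_{a_i+1}\,u_{r,i}$.
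\item A circle through $f_{r,w}$ and a far site older than the previous one encloses the previous far site, or $p_0$, or $p_M$.
\end{itemize}
The near sites of round $r$ have degree at least $6$ both before and after the insertion. Allowing for the outer face and for the cells of $p_0$, $p_M$, $f_{r,w}$ and $f_{r,w+1}$, the number of quadrilateral faces changes by at least $2m-5$.

In a 3-connected cubic planar graph with more than four vertices, the 4-cycles are exactly the boundaries of the quadrilateral faces. In particular, each edge lies on at most two of them. So at least $(2m-5)/2$ edges are added or removed, under any identification of the vertices. There are $m(m-3)$ such insertions, which gives $\Omega(m^3)=\Omega(N^{3/2})$ edge changes.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that maintaining the graph of a planar Voronoi diagram explicitly takes $\Theta(\sqrt N)$ amortized time per insertion. By the lifting transformation, the same is true for the dual graph of a convex hull in $\R^3$. In that setting Section~\ref{sec:implement} also identifies the points that leave the hull, at no extra cost.

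Our output-sensitive bound is amortized. We do not know whether every single insertion can be performed in $O(K_t\,\mathrm{polylog}\,N)$ time. This would require worst-case versions both of Theorem~\ref{thm:chan} and of our bound on pokes. It is also open whether the logarithmic factors can be made additive, giving $O(K_t+\mathrm{polylog}\,N)$ amortized time. Finally, the sites of Theorem~\ref{thm:lower} have superpolynomial spread, and fewer changes might suffice when the spread is polynomial.

\end{document}
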